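\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\a{\alpha}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}

\title{Vassiliev invariants and the $Q$ polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a Vassiliev knot invariant is an algebraic function of finitely many values and derivatives of the Brandt--Lickorish--Millett--Ho polynomial $Q$, then it is a polynomial in the Casson invariant. The same holds for an arbitrary function of finitely many coefficients of $Q$, or of finitely many derivatives at points $2\cos\pi r$ with $r$ rational. There is no restriction on the degree of the invariant. Arbitrary functions of the whole polynomial are not covered.
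\end{abstract}

\maketitle

\section{Introduction}

The \emph{$Q$ polynomial} of an unoriented link, due to Brandt, Lickorish and Millett \cite{BLM} and Ho \cite{Ho}, is determined by the value $1$ on the unknot and the relation
$$Q_{L_+}+Q_{L_-}=x\,(Q_{L_0}+Q_{L_\infty}),$$
where the four links show the two crossings and the two smoothings at one place in a diagram. It is the specialization $a=1$ of the Kauffman polynomial, and it is multiplicative under connected sum. For a knot $K$ it lies in $\Z[x]$, and
$$Q_K(1)=Q_K(-2)=1,\qquad Q_K(2)=\det(K)^2 .$$

A knot invariant is a \emph{Vassiliev invariant} of degree at most $d$ if its extension to singular knots, by taking differences at double points, vanishes on those with $d+1$ double points. The first nontrivial example is the \emph{Casson invariant} $a_2$, the coefficient of $z^2$ in the Conway polynomial. Kanenobu \cite{K1} found it in $Q$:
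\begin{equation}\label{casson}
Q_K'(-2)=-6\,a_2(K).
\end{equation}

The Conway and Jones polynomials each yield an infinite sequence of independent Vassiliev invariants, and so does the Kauffman polynomial (see Kanenobu \cite{K3}). It is natural to expect that \eqref{casson} also begins a sequence. However, no second term has been found. Stoimenow \cite{St} records as an open problem whether any Vassiliev invariants other than polynomials in $a_2$ can be obtained from $Q$, and he shows that there are none of degree at most $9$. Individual derivatives of knot polynomials have been tested by growth arguments in the tradition of Dean \cite{De} and Trapp \cite{Tr}; see Jeong and Park \cite{JP} and Choi, Jeong and Park \cite{CJP}. Testing derivatives one at a time does not exclude cancellation among several of them. Nor does it exclude nonlinear formulas.

Our main result excludes both, in all degrees. No algebraic formula in the values and derivatives of $Q$, taken at any finite set of complex points, produces a new Vassiliev invariant. When the points have the form $2\cos\pi r$, no formula of any kind does so. These points include $0$, where the derivatives give the coefficients, and the points $2$, $-1$, $(-1\pm\sqrt5)/2$ of the classical evaluations of $Q$.

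\begin{rem}\label{limit}
The widest reading of the problem allows an arbitrary function of the entire polynomial $Q_K$. We do not settle that form, for which the bound of \cite{St} remains the best we know. It requires a large supply of knots with exactly equal $Q$ polynomials, of the kind found by Miyazawa \cite{Mi} and Kanenobu \cite{K4}. See Remark \ref{last}.
\end{rem}

\section{Statement of main theorem}

All Vassiliev invariants are invariants of knots with complex values, unless they are called rational. In order to state the theorem we need two terms.

\begin{defn}
A \emph{jet invariant} is a polynomial, with complex coefficients, in finitely many of the invariants $K\mapsto Q_K^{(j)}(\xi)$, where $\xi\in\C$ and $j\ge0$. A complex number is \emph{cyclotomic} if it equals $2\cos\pi r$ for some $r\in\Q$.
\end{defn}

\begin{thm}\label{main}
A Vassiliev invariant $v$ is a polynomial in $a_2$ if it satisfies either of the following conditions.

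{\rm(1)} There are jet invariants $c_0,\dots,c_d$, with $c_d$ nonzero on the unknot, such that $c_dv^d+\dots+c_1v+c_0$ vanishes on all knots.

{\rm(2)} There is a nonzero $h\in\Q[x]$, all of whose zeros are cyclotomic, such that $v(K)=v(K')$ whenever $Q_K\equiv Q_{K'}\pmod h$.
\end{thm}

Conversely, every polynomial in $a_2$ satisfies both conditions, by \eqref{casson}.

\begin{cor}
Let $v$ be a Vassiliev invariant that is not a polynomial in $a_2$, and let $N\geq1$. There are knots $K,K'$ with $v(K)\ne v(K')$ such that $Q_K$ and $Q_{K'}$ agree to order $N$ at every point $2\cos(\pi p/q)$ with $1\le q\le N$, and have the same first $N$ coefficients.
\end{cor}

\begin{proof}
Apply part (2), with $h$ a high power of the product of $x$ and the minimal polynomials of these points.
\end{proof}

The next corollary allows, for instance, weighted sums of all the coefficients, and integrals of $Q$.

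\begin{cor}
Let $\lambda\colon\C[x]\to\C$ be any linear map. If $K\mapsto\lambda(Q_K)$ is a Vassiliev invariant, then it is a polynomial in $a_2$.
\end{cor}

\begin{proof}
Let $q_n$ be the $Q$ polynomial of the twist knot $D(n,1)$ defined in Section \ref{twisting}, and let $\tau$ be the shift $n\mapsto n+1$. By Lemma \ref{poly}, for large $d$ the polynomials $y_n=((\tau^2-1)^dq)_n$ lie in $\ker\lambda$. By \eqref{half} below, $(\tau-1)(\tau^2-x\tau+1)q=0$. Hence $y_{n+1}+y_{n-1}=xy_n$, and the $y_n$ span an ideal of $\C[x]$.

If this ideal were zero, then taking the greatest common divisor of the two operators over $\C(x)$ would give $(\tau-1)q=0$. This is false, as the family contains the unknot and a trefoil. Thus $\lambda$ vanishes on a nonzero ideal, and so it is a finite linear combination of derivatives at points. Now part (1) applies.
\end{proof}

\section{Twisting}\label{twisting}

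The proof of Theorem \ref{main} compares the behavior of $Q$ and of Vassiliev invariants on several families of knots, which we describe here. Throughout we write
$$x=\a+\a^{-1}.$$

An \emph{exponential polynomial} on $\Z^r$ is a finite sum of functions $p(m)\lambda_1^{m_1}\cdots\lambda_r^{m_r}$, where $p$ is a polynomial and the \emph{bases} $\lambda_i$ are nonzero complex numbers. The polynomial attached to each tuple of bases is uniquely determined by the function. In particular, \emph{the product of a nonzero polynomial and a nonzero exponential polynomial is nonzero}.

Choose $r$ disjoint \emph{sites} in a knot diagram, each consisting of two adjacent arcs. Inserting $m_i$ full twists at the $i$th site gives a \emph{twist family} $K(m)$, $m\in\Z^r$. A site is \emph{anti-parallel} if its arcs are oppositely oriented. Any crossing change can be made by one full twist at an anti-parallel site. Consequently every knot belongs to a twist family, with all sites anti-parallel, in which $K(0)$ is the unknot.

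The first lemma is well known; compare \cite{De,Tr}. We write $T(3,n)$ for the closure of the braid $(\sigma_1\sigma_2)^n$.

\begin{lem}\label{poly}
If $v$ is a Vassiliev invariant, then $v(K(m))$ is a polynomial in $m$ for every twist family, and $v(T(3,3k+1))$ is a polynomial in $k$.
\end{lem}

\begin{proof}
Taking a difference in $m_i$ introduces a double point. The full twist on three strands can be undone by crossing changes, so taking a difference in $k$ gives a signed sum of terms, each with one more double point. In both cases all differences of order greater than the degree of $v$ vanish.
\end{proof}

Next we consider $Q$. Expressing a knot polynomial as a finite exponential sum in several twist parameters is a device of Silver, Stoimenow and Williams \cite[Theorem 3.4]{SSW}, and Shoji \cite{Sh} has applied it to $Q$. We need the following version.

\begin{lem}\label{rec}
Let $K(m)$ be a twist family.

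{\rm(1)} Each $Q_{K(m)}^{(j)}(\xi)$ is an exponential polynomial in $m$. If $\xi=\pm2$, it is a polynomial.

{\rm(2)} Suppose that all sites are anti-parallel and that $K(0)$ is the unknot. Let $M$ be a positive multiple of $12$, and let $m\in(M\Z)^r$. Then $Q'_{K(m)}(1)=0$ and $\det K(m)\equiv\pm1\pmod M$. Moreover, $Q_{K(m)}(\xi)=1$ for every $\xi=\zeta+\zeta^{-1}\neq2$ with $\zeta^M=1$.
\end{lem}

\begin{proof}
Consider one site. Let $q_n$ be the $Q$ polynomial of the link with $n$ half twists there, and $q_\infty$ that of the link in which the two arcs are replaced by two caps. The skein relation gives
\begin{equation}\label{half}
q_{n+1}+q_{n-1}=x\,(q_n+q_\infty).
\end{equation}
So the sequence is annihilated by $(\tau-1)(\tau^2-x\tau+1)$, where $\tau$ is the shift in $n$. In terms of the shift $T=\tau^2$ by a full twist, it is annihilated by
$$P_x(T)=(T-1)\bigl(T^2-(x^2-2)T+1\bigr)=(T-1)(T-\a^2)(T-\a^{-2}).$$
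Since $P_x\equiv P_\xi\pmod{x-\xi}$, the operator $P_\xi(T)^{j+1}$ annihilates the $j$th derivative at $\xi$. This holds at each site, and $P_{\pm2}=(T-1)^3$. Assertion (1) follows.

For (2) it suffices to show that $M$ full twists at one site preserve the quantities in question. If $\xi\ne0,\pm2$, then the roots of $P_\xi$ are distinct $M$th roots of unity, so the value at $\xi$ has period $M$. The polynomials $(Q-1)/(x-1)$ are also annihilated by $P_x(T)$, so the same argument applies to $Q'(1)$. At $\xi=-2$ there is nothing to prove. At an anti-parallel site $q_n$ is the polynomial of a knot for every $n$. Hence \eqref{half} shows that $q_{n+1}(0)+q_{n-1}(0)$ is independent of $n$, and the value at $0$ has period two in the number of full twists.

Finally, each full twist changes the Conway polynomial $\nabla$ by the same amount, namely $\pm z$ times the polynomial of the capped link. Thus $M$ twists preserve $\nabla$ modulo $M$, and $\det=|\nabla(2i)|$.
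\end{proof}

We need explicit formulas for two families. Draw a circle in the plane, with one arc inside it and one outside, so that the endpoints of the two arcs alternate. Pinching the circle along the arcs creates two sites. The \emph{double twist knot} $D(n,k)$ has $n$ half twists at the first site and $2k$ half twists at the second. It is a $2$--bridge knot or the unknot, and it is the unknot if $nk=0$. We choose the senses of twisting so that $D(2,1)$ is a trefoil. For each parity of $n$ these knots form a twist family.

\begin{lem}\label{double}
Put $c=(x-1)/(x-2)$ and
$$W=1-c\,(1-\a^n)(1-\a^{2k}),$$
and let $\overline W$ be obtained from $W$ by inverting $\a$. Then
$$Q_{D(n,k)}=1+\frac2x\bigl(W\overline W-1\bigr).$$
\end{lem}

\begin{proof}
Kanenobu \cite{K2} proved that the Jones polynomial $V$ of a $2$--bridge knot satisfies
\begin{equation}\label{kan}
x\,(Q(x)-1)=2\bigl(V(t)V(t^{-1})-1\bigr),\qquad x=-t-t^{-1}.
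\end{equation}
Put $\a=-t$. The loop value $\delta$ of the Kauffman bracket then satisfies $\delta^2=2-x$. Up to a unit, the bracket of $n$ half twists is $\a^n$ times the untwisted arcs plus $(1-\a^n)/\delta$ times the caps. Capping none, one or both of the sites gives brackets $1$, $\delta$, $1$. The bracket of $D(n,k)$ is therefore a unit times
$$1-(1-\delta^{-2})(1-\a^n)(1-\a^{2k})=W.$$
The unit cancels in $V(t)V(t^{-1})$.
\end{proof}

The second formula can be read from Murakami's work on closed $3$--braids \cite{Mu}. We include a derivation.

\begin{lem}\label{torus}
If $n=3k+1$, then $Q_{T(3,n)}=b\,(\a^{2n}+\a^{-2n})+(-1)^kw$, where
$$b=\frac{2(x^2+x-1)}{x^2(x^2-3)},\qquad w=-\frac{(x-1)^2(x+2)^2}{x^2(x^2-3)}.$$
\end{lem}

\begin{proof}
Let $\Lambda(a,x)$ be the regular isotopy form of the Kauffman polynomial, so that $Q=\Lambda(1,x)$. On closed $3$--braids, $\Lambda$ is a linear combination over $\C(a,\a)$ of the characters of four absolutely irreducible representations, of dimensions $1,1,2,3$ (Birman and Wenzl \cite{BW}, Murakami \cite{Mu}). In the first two, $\sigma_i$ acts by $\a$ and by $\a^{-1}$. In the third it has eigenvalues $\a,\a^{-1}$.

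The braids $\gamma=\sigma_1\sigma_2$ and $\Delta=\sigma_1\sigma_2\sigma_1$ generate the braid group, and $\gamma^3=\Delta^2$ acts by a scalar in each representation. In dimension $2$ both are nonscalar of determinant $1$. This forces $\Delta^2=-1$, so the eigenvalues of $\gamma$ are $e^{\pm\pi i/3}$. In dimension $3$ the element $\Delta$ has an eigenspace of dimension at least $2$. By irreducibility the eigenspaces of $\gamma$ must be lines. Its eigenvalues are then the three cube roots of one scalar, and $\gamma^n$ has trace zero when $3\nmid n$. Thus for $3\nmid n$,
$$\Lambda_{T(3,n)}=b_+\a^{2n}+b_-\a^{-2n}+2w\cos(n\pi/3)$$
for some $b_+,b_-,w\in\C(a,\a)$.

The cases $n=1,-1,2$ form a nonsingular linear system for these unknowns, with matrix independent of $a$. We may therefore put $a=1$. The three values become $1$, $1$ and $2x^2+2x-3$. Solving gives $b_+=b_-=b$ and the stated $w$.
\end{proof}

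One arithmetic fact is needed for part (2) of the theorem.

\begin{lem}\label{arith}
Let $\chi\colon\Q^*\to\C$ be a homomorphism to the additive group, and let $N$ be a positive integer. Suppose that $\chi$ agrees with a rational function at all but finitely many integers $y\equiv1\pmod N$. Then $\chi$ vanishes on all nonzero integers prime to $N$.
\end{lem}

\begin{proof}
The rational function $R$ satisfies $R(y^2)=2R(y)$ at infinitely many points, and so identically. Comparing degrees shows that $R$ is constant, hence zero. An integer $y$ prime to $N$ with $|y|>1$ has infinitely many powers congruent to $1$, so $\chi(y)=0$. Clearly $\chi(\pm1)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat invariants that are linear in the derivatives of $\log Q$. Connected sums will then reduce both parts of the theorem to this case.

Fix a finite set $S\subset\C$ containing $0,1,2,-2$. For a knot $K$ put
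$$F(K)=\prod_{\xi\in S}Q_K(\xi),$$
and call $K$ \emph{regular} if $F(K)\neq0$. For each $\xi\in S$, let $L_\xi$ be a linear form on $\C[[x-\xi]]$ that vanishes on constants and on some power of the maximal ideal. For regular $K$ we define
$$\ell_\xi(K)=L_\xi\Bigl(\log\frac{Q_K(x)}{Q_K(\xi)}\Bigr).$$
This is a polynomial in the derivatives of $Q_K$ at $\xi$ and in $1/Q_K(\xi)$. In particular $\ell_{-2}$ is defined for all knots.

\begin{prop}\label{key}
Let $u$ be a Vassiliev invariant such that
\begin{equation}\label{rel}
u(K)=\sum_{\xi\in S}\ell_\xi(K)+\sum_{\xi\in S}\chi_\xi\bigl(Q_K(\xi)\bigr)
\end{equation}
for all regular knots $K$, where each $\chi_\xi\colon\Q(\xi)^*\to\C$ is a homomorphism to the additive group. Assume either that every $\chi_\xi$ is zero or that every point of $S$ is cyclotomic. Then $u$ is a scalar multiple of $a_2$.
\end{prop}

\begin{proof}
For each $\xi\in S$ choose $\a_\xi$ with $\a_\xi+\a_\xi^{-1}=\xi$, and write $\a=\a_\xi e^\theta$ near $\xi$. If $\xi\ne\pm2$, then $\theta$ is a local coordinate at $x=\xi$. If $\xi=\pm2$, then $\theta^2$ is one. Let $M$ be a positive multiple of $12$ such that $\a_\xi^M=1$ for all cyclotomic $\xi\in S$.

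\medskip\noindent{\bf Step 1} \emph{The second sum in \eqref{rel} vanishes on $D(n,k)$ for $k\in M\Z$.}

We may assume that all points of $S$ are cyclotomic. Then $\a^{2k}=e^{2k\theta}$ near each of them, and Lemma \ref{double} gives
$$Q_{D(n,k)}(2)=(1-2nk)^2,\qquad Q_{D(n,k)}(0)=1-2k\sin(n\pi/2),$$
while the value at every other point of $S$ is $1$. So these knots are regular. For fixed $n$, the Taylor coefficients of $Q_{D(n,k)}$ at each $\xi$ are polynomials in $k$. By Lemma \ref{poly} and \eqref{rel},
$$2\chi_2(1-2nk)+\chi_0\bigl(1-2k\sin(n\pi/2)\bigr)$$
is a rational function of $k\in M\Z$. Taking $n=2$ and applying Lemma \ref{arith}, we find that
\begin{equation}\label{chi2}
\chi_2(y)=0\quad\text{for all integers $y$ prime to $M$.}
\end{equation}
The first term therefore vanishes for all $n$. Taking $n=1$ and applying the lemma again shows that $\chi_0$ also vanishes on integers prime to $M$, which disposes of the second term.

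\medskip\noindent{\bf Step 2} \emph{$L_\xi=0$ for $\xi\ne1,\pm2$, and $\ell_1$ is a multiple of $Q'(1)$.}

Fix $n$, and let $k$ range over $M\Z$. The Taylor coefficients of $Q_{D(n,k)}$ at the points of $S$ are polynomials in $k$ and the $\a_\xi^{\pm2k}$. Multiply $u-\sum\ell_\xi$ by a high power of $F$. The result is an exponential polynomial in $k/M$ which vanishes identically, by Step 1 at regular knots and because of the factor $F$ at the others.

Replacing every base by $1$ is a ring homomorphism from exponential polynomials to polynomials. It carries the expansion of $Q_{D(n,k)}$ at $\xi$ to the series $\widetilde Q_\xi$ obtained from Lemma \ref{double} by substituting $e^{\pm2k\theta}$ for $\a^{\pm2k}$. At $k=0$ we have $\widetilde Q_\xi=1$, so the image of $F$ is nonzero and may be divided out. We obtain
\begin{equation}\label{tilde}
u(D(n,k))=\sum_{\xi\in S}L_\xi\Bigl(\log\frac{\widetilde Q_\xi(x)}{\widetilde Q_\xi(\xi)}\Bigr),
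\end{equation}
an identity of rational functions of $k$ with no pole at $0$. Differentiating at $k=0$ gives
$$\frac{\partial}{\partial k}\,u(D(n,k))\Big|_{k=0}=\sum_{\xi\in S}L_\xi\bigl(g_\xi\cdot(\a^{-n}-\a^n)\bigr),\qquad g_\xi=\frac{4(x-1)\,\theta}{x(x-2)} .$$

Now let $n$ vary. By Lemma \ref{poly} the left side is a polynomial on each parity class, so it is an exponential polynomial with bases $\pm1$. The terms on the right with $\xi=\pm2$ also have bases $\pm1$. For the other points $\xi$, the numbers $\a_\xi^{\pm1}$ are distinct from each other and from $\pm1$. The coefficient of $\a_\xi^n$ must therefore vanish:
$$L_\xi(g_\xi e^{n\theta})=0\quad\text{for all }n .$$
Expanding in powers of $n$ shows that $L_\xi$ vanishes on the ideal generated by $g_\xi$. The order of $g_\xi$ is $0$ at $\xi=0$, is $2$ at $\xi=1$, and is $1$ at the remaining points. Since $L_\xi$ vanishes on constants, the claim follows.

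\medskip\noindent{\bf Step 3} \emph{$L_2=0$.}

Put $n=2$ in \eqref{tilde}. The term at $\xi=1$ is zero, because $c$ and $1-e^{2k\theta}$ both vanish at $x=1$. The term at $\xi=-2$ and the left side are polynomials in $k$. Hence the term at $\xi=2$ is a polynomial as well.

Near $x=2$ we have $x=2+\theta^2+O(\theta^4)$ and
$$W=(1-4k)-4k(1+k)\,\theta+O(\theta^2).$$
It follows that $\widetilde Q_2=(1-4k)^2+E(k)\theta^2+\cdots$, where the coefficients are polynomials in $k$ and
$$E(\tfrac14)=\tfrac12-(\tfrac54)^2\ne0 .$$
So for $j\geq1$ the coefficient of $\theta^{2j}$ in $\log\bigl(\widetilde Q_2/(1-4k)^2\bigr)$ has a pole of order exactly $2j$ at $k=1/4$. No nontrivial linear combination of these coefficients is a polynomial.

\medskip\noindent{\bf Step 4} \emph{$u=\ell_{-2}$ on all knots.}

Place a given knot in a twist family $K(m)$, with anti-parallel sites, in which $K(0)$ is the unknot. By Lemmas \ref{poly} and \ref{rec}(1),
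$$p(m)=u(K(m))-\ell_{-2}(K(m))$$
is a polynomial. Suppose that $m\in(M\Z)^r$ and that $K(m)$ is regular. By Steps 2 and 3, $p(m)$ is a multiple of $Q'_{K(m)}(1)$ plus the second sum in \eqref{rel}. Both vanish, by Lemma \ref{rec}(2) and \eqref{chi2}. Thus $p(m)F(K(m))=0$ throughout $(M\Z)^r$. The second factor is an exponential polynomial with value $1$ at $m=0$. Therefore $p$ is the zero polynomial, and it vanishes in particular at the given knot.

\medskip\noindent{\bf Step 5} \emph{$\ell_{-2}$ is a multiple of $a_2$.}

We use the knots $T(3,n)$ with $n=3k+1$. Near $x=-2$ we have $x+2=-\theta^2+O(\theta^4)$, and Lemma \ref{torus} reads $Q=C+(-1)^kw$, where
$$C=\bigl(1+O(\theta^2)\bigr)\cosh 2n\theta,\qquad w=-\tfrac94\,\theta^4+O(\theta^6),$$
and the error terms do not depend on $n$. Each of $L_{-2}(\log(C\pm w))$ is a polynomial in $n$. By Step 4, one of them agrees with $u(T(3,n))$ for even $k$ and the other for odd $k$. But $u(T(3,3k+1))$ is a single polynomial in $k$, so the two coincide. Hence, identically in $n$,
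\begin{equation}\label{parity}
L_{-2}\Bigl(\frac wC+\frac{w^3}{3C^3}+\cdots\Bigr)=0 .
\end{equation}

Write $\operatorname{sech}y=\sum s_iy^{2i}$. The $s_i$ are all nonzero, being Euler numbers divided by factorials. In the series in \eqref{parity}, the coefficient of $\theta^2$ is zero. For $j\ge2$ the coefficient of $\theta^{2j}$ is a polynomial in $n$ with leading term
$$-\tfrac94\,s_{j-2}\,(2n)^{2j-4}.$$
These polynomials have distinct degrees, so they are linearly independent. Consequently $L_{-2}$ involves only the coefficient of $\theta^2$. This means that $\ell_{-2}$ is a multiple of $Q'(-2)$, and \eqref{casson} completes the proof of the proposition.
\end{proof}

We turn to the theorem. An invariant is \emph{additive} if it adds under connected sum. Every Vassiliev invariant is a polynomial, with complex coefficients, in rational additive Vassiliev invariants (Gusarov \cite{Gu}; see also Bar-Natan \cite{BN}). So we may write
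$$v=p(u_1,\dots,u_s),$$
where the $u_i$ are linearly independent rational additive Vassiliev invariants and $u_1=a_2$. Put $\mathbf u=(u_1,\dots,u_s)$.

\begin{proof}[Proof of part {\rm(1)}]
Choose $S$ and $N\geq2$ so that the $c_i$ involve only derivatives of order less than $N$ at points of $S$. Let $J$ be the direct sum, over $\xi\in S$, of the spaces $(x-\xi)\C[[x-\xi]]/(x-\xi)^N$. To a regular knot $K$ assign the values $Q_K(\xi)$, the truncated series $\log(Q_K/Q_K(\xi))$ and the vector $\mathbf u(K)$. This defines a homomorphism from the monoid of regular knots to the algebraic group
$$G=(\C^*)^S\times J\times\C^s .$$
The Zariski closure $H$ of its image is a closed submonoid, and hence a subgroup. By the Jordan decomposition for commutative algebraic groups \cite{Bo}, $H$ is the product of a subgroup of $(\C^*)^S$ and a linear subspace $V\subset J\times\C^s$. The subspace $V$ is cut out by the linear forms that vanish on all regular knots.

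Such a form equates a combination $\sum\beta_iu_i$ with a sum $\sum\ell_\xi$. By Proposition \ref{key}, $\beta_i=0$ for $i\ge2$. Therefore $V$ contains
$$V_0=\{0\}\times\{y\in\C^s: y_1=0\}.$$
It also contains a vector $e$ whose $u_1$--coordinate is $1$. Indeed, $a_2(D(2,k))=k$, and $k\,F(D(2,k))$ is not identically zero, so some regular knot has $a_2\neq0$.

The $c_i$ are polynomial functions on $G$ that do not depend on the factor $\C^s$, and the relation $\sum c_ip^i=0$ holds on $H$. Along the line $\C e$ the function $c_d$ is a polynomial that is nonzero at the origin, since the origin represents the unknot. For all but finitely many $t\in\C$, then, the $c_i$ are constant on $te+V_0$ and $c_d\neq0$ there. So $p$ takes only finitely many values on the hyperplane $y_1=t$, and it is constant on that hyperplane. It follows that $p$ depends on $y_1$ alone.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
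Replacing $h$ by a multiple, we may assume that its set $S$ of zeros contains $0,1,2,-2$. Suppose that $Q_K\equiv Q_{K'}\pmod h$. The congruence persists after connected sum with any knot, so
$$p(y+\mathbf u(K))=p(y+\mathbf u(K'))$$
for every $y$ in the image of $\mathbf u$. That image is a monoid spanning $\Q^s$, so it is Zariski dense, and the equation holds for all $y$. Thus $p$ is invariant under translation by the subspace $E\subset\Q^s$ spanned by all such differences $\mathbf u(K)-\mathbf u(K')$. Equivalently, $p$ is a polynomial in rational linear forms that vanish on $E$. Each of these forms defines a rational additive Vassiliev invariant $u$ that is determined by $Q$ modulo $h$. It suffices to show that $u$ is a multiple of $a_2$.

The $Q$ polynomials of regular knots are units of the ring $B=\Q[x]/(h)$. Because $u$ is additive and $Q$ is multiplicative, $u$ induces a homomorphism to $\Q$ from the subgroup that they generate. Since $\Q$ is divisible, it extends to all of $B^*$.

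The ring $B$ is a product of rings $\Q(\xi)[\epsilon]/(\epsilon^{N})$, one for each irreducible factor of $h$, with $x=\xi+\epsilon$. The unit group of such a ring is the product of $\Q(\xi)^*$ and the group of units congruent to $1$ modulo $\epsilon$. The logarithm identifies the latter group with a rational vector space, on which our homomorphism is linear. Every rational linear form on $\Q(\xi)$ is a complex linear combination of the embeddings of $\Q(\xi)$ in $\C$. These embeddings carry the Taylor coefficients of $\log Q$ at $\xi$ to those at the conjugates of $\xi$, which also lie in $S$. Hence $u$ has the form \eqref{rel} on regular knots, and Proposition \ref{key} applies.
\end{proof}

\section{Examples}

The first example shows why the double twist knots do not suffice for the proof.

\begin{exa}
On $2$--bridge knots, formula \eqref{kan} expresses every derivative of $Q$ at $-2$ as a polynomial in the derivatives of the Jones polynomial at $1$. On this class, therefore, \emph{all} the numbers $Q^{(j)}(-2)$ agree with Vassiliev invariants. No computation with $2$--bridge knots can detect that the sequence begun by \eqref{casson} stops at once.
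\end{exa}

\begin{exa}
For the second derivative, Step 5 can be made explicit. Lemma \ref{torus} gives, for $n=3k+1$,
$$Q''_{T(3,n)}(-2)=\frac{4n^4-25n^2}{3}+\frac{23-9(-1)^k}{2}.$$
For $n=1,-2,4$ the values are $0$, $4$ and $224$. They agree with the polynomials $1$, $2x^2+2x-3$ and
$$2x^6+2x^5-12x^4-10x^3+20x^2+10x-11$$
of the unknot, the trefoil and the knot $8_{19}$. The alternating term prevents $Q''(-2)$ from being a Vassiliev invariant. It comes from $w$, which has a double zero at $-2$. This is why the first derivative escapes.
\end{exa}

\begin{rem}\label{last}
The argument for part (2) also describes what is left of the problem in Remark \ref{limit}. If $Q$ determines a Vassiliev invariant that is not a polynomial in $a_2$, then it determines a rational additive one $u$ that is not a multiple of $a_2$. By unique factorization,
$$u(K)=\sum_f\varphi(f)\operatorname{ord}_fQ_K$$
for some function $\varphi$ on the primes $f$ of $\Z[x]$. This function must have infinite support. Otherwise $u$ would vanish on all regular knots for a suitable $S$ (the polynomials $Q_K$ are primitive, as $Q_K(1)=1$), and Proposition \ref{key} would apply. We do not know how to exclude functions $\varphi$ of infinite support in general.
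\end{rem}

\begin{thebibliography}{99}

\bibitem{BN} D Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995) 423--472.

\bibitem{BW} J\,S Birman, H Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989) 249--273.

\bibitem{Bo} A Borel, \emph{Linear algebraic groups}, second edition, Springer (1991).

\bibitem{BLM} R\,D Brandt, W\,B\,R Lickorish, K\,C Millett, \emph{A polynomial invariant for unoriented knots and links}, Invent. Math. 84 (1986) 563--573.

\bibitem{CJP} Y Choi, M-J Jeong, C-Y Park, \emph{Twist of knots and the $Q$-polynomials}, Kyungpook Math. J. 44 (2004).

\bibitem{De} J Dean, \emph{Many classical knot invariants are not Vassiliev invariants}, J. Knot Theory Ramifications 3 (1994) 7--10.

\bibitem{Gu} M Gusarov, \emph{On $n$-equivalence of knots and invariants of finite degree}, Adv. Soviet Math. 18, Amer. Math. Soc. (1994) 173--192.

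\bibitem{Ho} C\,F Ho, \emph{A new polynomial invariant for knots and links: preliminary report}, Abstracts Amer. Math. Soc. 6 (1985) 300.

\bibitem{JP} M-J Jeong, C-Y Park, \emph{Polynomial invariants and Vassiliev invariants}, Geom. Topol. Monogr. 4 (2002) 89--101.

\bibitem{K1} T Kanenobu, \emph{An evaluation of the first derivative of the $Q$ polynomial of a link}, Kobe J. Math. 5 (1988) 179--184.

\bibitem{K2} T Kanenobu, \emph{Relations between the Jones and $Q$ polynomials for $2$-bridge and $3$-braid links}, Math. Ann. 285 (1989) 115--124.

\bibitem{K3} T Kanenobu, \emph{Kauffman polynomials as Vassiliev link invariants}, from: ``Knots '96'', World Scientific (1997) 411--431.

\bibitem{K4} T Kanenobu, \emph{Infinitely many knots with the same polynomial invariant, II}, J. Math. Soc. Japan, advance publication.

\bibitem{Mi} Y Miyazawa, \emph{Links with trivial $Q$-polynomial}, J. Math. Soc. Japan 71 (2019) 19--42.

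\bibitem{Mu} J Murakami, \emph{The Kauffman polynomial of links and representation theory}, Osaka J. Math. 24 (1987) 745--758.

\bibitem{Sh} K Shoji, \emph{On the Mahler measure and root distribution of the $Q$-polynomial of links}, arXiv:2609.05200.

\bibitem{SSW} D\,S Silver, A Stoimenow, S\,G Williams, \emph{Euclidean Mahler measure and twisted links}, Algebr. Geom. Topol. 6 (2006) 581--602.

\bibitem{St} A Stoimenow, \emph{On cabled knots and Vassiliev invariants (not) contained in knot polynomials}, Canad. J. Math. 59 (2007) 418--448.

\bibitem{Tr} R Trapp, \emph{Twist sequences and Vassiliev invariants}, J. Knot Theory Ramifications 3 (1994) 391--405.

\end{thebibliography}

\end{document}
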